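\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title[Partially positive one-relator groups]{A short proof that partially positive one-relator groups are residually solvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koch-Hyde, O'Connor and Olive proved that a one-relator group is residually solvable if some generator occurs in the relator and its inverse does not.
We give a short proof of this theorem, and of their stronger form of it, from textbook facts about free groups and free products.
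\end{abstract}

\maketitle

\section{Introduction}

The subject of this note goes back to a 1971 theorem of Baumslag.
Throughout, $F$ is the free group on a set $X$, and its elements are written as reduced words.

\begin{theorem}[{\cite[Thm.\ 1]{Ba71}}]
If $w\in F$ contains no letter of $X^{-1}$, then $F/\ncl{w}$ is residually solvable.
\end{theorem}

\begin{definition}
The derived series of a group $G$ is given by $G^{(0)}=G$ and $G^{(n+1)}=[G^{(n)},G^{(n)}]$.
When its terms intersect trivially, $G$ is \emph{residually solvable}.
\end{definition}

Some hypothesis on the relator is needed.
In the group $\langle a,t\mid a=[a,t^{-1}at]\rangle$ of \cite{Ba69}, the non-trivial element $a$ lies in every term of the derived series.
Koch-Hyde, O'Connor and Olive found that it is enough to control the sign of a single generator.

\begin{definition}
A word $w\in F$ is \emph{partially positive} if, for some $a\in X$, it contains the letter $a$ but not the letter $a^{-1}$.
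\end{definition}

\begin{theorem}[Main result, \cite{KOO}]\label{thm:main}
If $w\in F$ is partially positive, then $F/\ncl{w}$ is residually solvable.
\end{theorem}

The proof in \cite{KOO} has two layers.
The first is a criterion of Linton \cite[Cor.\ 1.2]{Li}, which reduces the problem to finding all words $r$ with $w\in r^k[\ncl r,\ncl r]$ for some $k\geq1$.
The second finds these words, using Fox calculus, Weinbaum's subword theorem and the Freiheitssatz.

The proof below uses none of these results, the criterion included, and no word $r$ appears in it.
We draw the loop spelled by $w$ in the Cayley graphs of larger and larger solvable quotients.
The drawing must stop changing, and partial positivity forces it to contain only one circle when it does.
At that point the conjugates of $w$ can be read off as part of a free basis.

\section{Methods}

The main result is obtained in \cite[\S2]{KOO} from a stronger statement, which we also recover in full.

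\begin{theorem}\label{thm:strong}
Let $w\in F$ be partially positive and not a proper power.
\begin{itemize}
\item The group $F/\ncl{w}$ is residually $\Q$-solvable.
\item The group $F/\ncl{w^k}$ is free-by-solvable for every $k\geq 1$.
\end{itemize}
\end{theorem}

\begin{definition}
A group $G$ is \emph{free-by-solvable} if some $G^{(n)}$ is free.
Put $G^{(0)}_\Q=G$, and let $G^{(n+1)}_\Q$ consist of the elements of $G^{(n)}_\Q$ that have finite order in the abelianization of $G^{(n)}_\Q$.
This is the \emph{rational derived series}.
When its terms intersect trivially, $G$ is \emph{residually $\Q$-solvable}.
\end{definition}

\begin{definition}
A group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$.
\end{definition}

Every quotient $G/G^{(n)}_\Q$ is locally indicable.
Indeed, it has a finite normal series with torsion-free abelian factors.
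Given a finitely generated subgroup $H\neq1$, take the last term of the series that contains $H$.
The image of $H$ modulo the next term is non-trivial, finitely generated and torsion-free abelian, so it maps onto $\Z$.

We quote only the following standard facts; see, for example, \cite{LS}.
\begin{enumerate}
\item[(A)] The fundamental group of a connected graph is free, with one basis element for each edge outside a chosen spanning tree. Its abelianization is the group $H_1$ of integral $1$-cycles. Subgroups of free groups are free.
\item[(B)] Free groups are residually solvable. Their derived factors are free abelian, so they are also residually $\Q$-solvable.
\item[(C)] (Kurosh) A subgroup of a free product is free if it meets every conjugate of every factor trivially.
\end{enumerate}

Although we assume no result of \cite{Li}, the plan of the proof comes from there.
Linton follows a finite graph along the rational derived series until it stabilizes, bounds its rank, and then collapses $2$-cells.
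He also uses the absence of cancellation in a positive word to recover Baumslag's theorem.
Lemma~\ref{lem:order} is a form, for sets, of \cite[Prop.\ 2.2]{Li}, which builds on Howie's use of infinite cyclic covers \cite{Ho}.
Lemma~\ref{lem:basis} is a version of \cite[Thm.\ 3.2]{Li}, and a related deletion of edges appears in \cite{PW}.
The final use of (C) is as in \cite{KOO}.

The saving comes from two changes.
First, Linton's graph is the support of the $1$-cycle of $w$.
It forgets the edges that cancel, so it spells a new word $r$, which must then be compared with $w$.
We keep every edge that $w$ crosses, and observe that the $a$-edges alone control this larger graph.
This removes the whole second layer of the earlier proof.
Second, one well-ordering serves both to bound the rank and to find the basis.
It replaces the weakly reducible complexes, the Burns--Hale theorem and the group ring lemma used in \cite{Li}.

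\section{Results}

\begin{lemma}\label{lem:order}
Let $S$ be a finite non-empty subset of a locally indicable group $Q$.
There is a well-ordering $\prec$ of $Q$, with least element $1$, such that
\[
gS\not\subseteq\bigcup_{h\prec g}hS\qquad\text{for every }g\in Q.
\]
\end{lemma}

\begin{proof}
Call a well-ordering \emph{good for $S$} if it has the displayed property.
A left translate of a good ordering is good, so we may ignore the condition on the least element.
We induct on $|S|$, for all $Q$ at once.
If $|S|=1$, every well-ordering is good.

Let $|S|\geq 2$.
Replacing $S$ by $s^{-1}S$ only re-indexes the translates, so assume $1\in S$.
Each $gS$ lies in the coset $g\langle S\rangle$, and the cosets can be ordered one after another, so assume also $Q=\langle S\rangle$.
Choose an epimorphism $\varphi\colon Q\to\Z$.
It is not constant on $S$.
Hence the subsets $S_+$ and $S_-$ of $S$ on which $\varphi$ is largest and smallest are proper, and $Q$ has orderings $\prec_+$ and $\prec_-$ that are good for them.
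Define $\prec$ by listing the fibres of $\varphi$ in the order
\[
0,\ 1,\ 2,\ \dots,\ -1,\ -2,\ \dots,
\]
using $\prec_+$ within each non-negative fibre and $\prec_-$ within each negative one.

Suppose $\varphi(g)\geq0$, and pick $x\in gS_+$ lying in no $hS_+$ with $h\prec_+g$.
If $x\in hS$ for some $h\prec g$, then
\[
\varphi(x)\leq\varphi(h)+\max\varphi(S)\leq\varphi(g)+\max\varphi(S)=\varphi(x).
\]
So $x\in hS_+$ and $\varphi(h)=\varphi(g)$, whence $h\prec_+g$.
This contradicts the choice of $x$.
If $\varphi(g)<0$, then $h\prec g$ implies $\varphi(h)\geq\varphi(g)$, and the same argument applies with $S_-$ and minima.
\end{proof}

\begin{notation}
From now on $w$ contains $a$ but not $a^{-1}$, and is not a proper power.
Let $G=F/\ncl w$, let $N_n\leq F$ be the preimage of $G_\Q^{(n)}$, and let $Q_n=F/N_n$.
The Cayley graph $C_n$ has an $x$-edge from $g$ to $gx$ for each $g\in Q_n$ and $x\in X$.
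Reading labels identifies $\pi_1(C_n,1)$ with $N_n$.

With $n$ understood, let $\gamma_g$ be the closed path in $C_n$ that starts at $g$ and spells $w$, and let $[\gamma_g]\in H_1(C_n)$ be its cycle.
Let $\Gamma_n$ be the finite connected subgraph traced out by $\gamma_1$.
The covering $C_{n+1}\to C_n$ maps $\Gamma_{n+1}$ onto $\Gamma_n$.
\end{notation}

Partial positivity says that crossings of $a$-edges never cancel:
\begin{equation}\label{eq:pos}
\text{the coefficient of an $a$-edge in $[\gamma_g]$ is the number of times $\gamma_g$ crosses it.}
\end{equation}
Let $S$ be the set of initial vertices of the $a$-edges on $\gamma_1$.
The corresponding set for $\gamma_g$ is $gS$.
So Lemma~\ref{lem:order} gives a well-ordering $\prec$ of $Q_n$, starting at $1$, and $a$-edges $e_g$ such that
\begin{equation}\label{eq:new}
\text{$e_g$ lies on $\gamma_g$, but on no $\gamma_h$ with $h\prec g$.}
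\end{equation}

\begin{lemma}\label{lem:cycles}
For every $n$, each cycle $z$ in the image of $H_1(\Gamma_{n+1})\to H_1(\Gamma_n)$ is a rational multiple of $[\gamma_1]$.
\end{lemma}

\begin{proof}
The cycle $z$ comes from a closed path at $1$ whose label $u$ lies in $N_{n+1}$.
Thus $u^d\in[N_n,N_n]\ncl w$ for some $d\geq1$.
In $C_n$, an element of $[N_n,N_n]$ has zero cycle, and a conjugate of $w$ has one of the cycles $[\gamma_g]$.
Therefore
\[
dz=\sum_g c_g[\gamma_g],
\]
a finite sum with integer coefficients.
Suppose that $c_g\neq0$ for some $g\neq1$, and take the last such $g$.
By \eqref{eq:pos} and \eqref{eq:new}, the edge $e_g$ has non-zero coefficient on the right.
But $1\prec g$, so $e_g$ is not in $\Gamma_n$ and has coefficient zero on the left.
Hence $dz=c_1[\gamma_1]$.
\end{proof}

\begin{lemma}\label{lem:once}
For some $n$, no path $\gamma_g$ in $C_n$ crosses an $a$-edge more than once.
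\end{lemma}

\begin{proof}
Each $\Gamma_n$ has at most $|w|$ vertices and at most $|w|$ edges, so one of the surjections $\Gamma_{n+1}\to\Gamma_n$ is an isomorphism.
For this $n$, the group $H_1(\Gamma_n)$ has rank one, by Lemma~\ref{lem:cycles} and because $[\gamma_1]\neq0$.
So $\pi_1(\Gamma_n,1)$ is a cyclic subgroup of $F$.
It contains $w$, which is not a proper power, so it is generated by $w$.
Thus $[\gamma_1]$ generates $H_1(\Gamma_n)$.
It is therefore the cycle of the unique embedded circle in $\Gamma_n$, and its coefficients are $0$ or $\pm1$.
The same holds for its translates $[\gamma_g]$.
Now apply \eqref{eq:pos}.
\end{proof}

\begin{lemma}\label{lem:basis}
Let $n$ be as in Lemma~\ref{lem:once}.
There are representatives $t_g\in F$ of the elements $g\in Q_n$ such that the conjugates $w_g=t_gwt_g^{-1}$ form part of a free basis of $N_n$.
\end{lemma}

\begin{proof}
The edges $e_g$ are distinct by \eqref{eq:new}.
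Delete them all from $C_n$, keeping the vertices, and call the result $D$.
The closed path $\gamma_g$ crosses $e_g$ exactly once.
By \eqref{eq:new}, each of its other edges lies in $D$ or is an $e_h$ with $h\prec g$.
By transfinite induction, the ends of every $e_g$ are joined by a path in $D$.
So $D$ is connected, and contains a spanning tree $T$ of $C_n$.
Let $t_g$ be the label of the path in $T$ from $1$ to $g$.

By (A), $N_n$ has a basis $B\sqcup\{y_g:g\in Q_n\}$, where $B$ corresponds to the edges of $D$ outside $T$, and $y_g$ corresponds to $e_g$.
Reading along $\gamma_g$ gives
\[
w_g\in M_g\,y_g\,M_g,\qquad\text{where }M_g=\langle B,\ y_h:h\prec g\rangle.
\]
Hence adjoining $w_g$ to a basis of $M_g$ gives a basis of $M_g*\langle y_g\rangle$.
An increasing union of free bases is a free basis of the subgroup it generates.
So, by transfinite induction, $B\sqcup\{w_h:h\preceq g\}$ is a basis of $M_g*\langle y_g\rangle$ for every $g$.
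The union of these bases is a basis of $N_n$.
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorems~\ref{thm:strong} and~\ref{thm:main}]
Take $n$ and the basis $B\sqcup\{w_g\}$ from Lemma~\ref{lem:basis}.
Since $F=\bigcup_gN_nt_g$, the subgroup $\ncl{w^k}$ is the normal closure in $N_n$ of the elements $w_g^k$.
Therefore
\[
K:=N_n/\ncl{w^k}=\bigl\langle\, B,\ w_g\ (g\in Q_n)\bigm| w_g^k=1\ (g\in Q_n)\,\bigr\rangle
\]
is a free product of cyclic groups.

If $k=1$, then $K=G^{(n)}_\Q$ is free on $B$.
Since $G_\Q^{(n+i)}=K_\Q^{(i)}$, fact (B) shows that $G$ is residually $\Q$-solvable.

For any $k$, the cyclic factors of $K$ embed in its abelianization, so $[K,K]$ is free by (C).
As $Q_n$ has derived length at most $n$, the group $(F/\ncl{w^k})^{(n+1)}$ lies in $[K,K]$, and so is free.
This proves Theorem~\ref{thm:strong}.

Finally, every non-trivial element of $F$ is $w^k$ for some $k\geq1$ and some $w$ that is not a proper power.
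The reduced words for $w$ and $w^k$ contain the same letters, so if $w^k$ is partially positive then so is $w$.
Free-by-solvable groups are residually solvable by (B), which proves Theorem~\ref{thm:main}.
\end{proof}

\section{Further directions}

It is asked in \cite[\S5]{KOO} which terms of the derived series are free.
Linton's argument shows that $G^{(n)}_\Q$ is free for $n=|w|$; see the remark after \cite[Cor.\ 1.2]{Li}.
As a by-product, Lemma~\ref{lem:cycles} gives a logarithmic bound for partially positive words.

\begin{proposition}\label{prop:log}
Lemma~\ref{lem:once} holds for some $n\leq2\lceil\log_2|w|\rceil$.
For this $n$, the groups $G_\Q^{(n)}$ and $(F/\ncl{w^k})^{(n+1)}$ are free.
\end{proposition}

\begin{proof}
Put $\ell=\lceil\log_2|w|\rceil$.
By the proof of Lemma~\ref{lem:once}, it suffices to find $n\leq2\ell$ for which $H_1(\Gamma_n)$ has rank one.

By Lemma~\ref{lem:cycles} and \eqref{eq:pos}, an embedded circle in $\Gamma_{n+1}$ without $a$-edges projects to a closed path with zero cycle.
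This path crosses each edge of its image at least twice.
It does not backtrack, so its image contains a circle.
Thus $\Gamma_n$ has a circle without $a$-edges that is at most half as long.
Such circles have length less than $|w|\leq2^\ell$, so $\Gamma_n$ has none when $n\geq\ell$.

For these $n$, contract the edges of $\Gamma_n$ not labelled $a$.
This gives a directed graph $\Delta_n$ with the same $H_1$.
By Lemma~\ref{lem:cycles} and \eqref{eq:pos}, a directed circle in $\Delta_{n+1}$ projects to a directed closed path that uses every edge of $\Delta_n$.
Unless $\Delta_n$ is a circle, this path repeats a vertex, and so $\Delta_n$ has a directed circle at most half as long.
The path of $w$ shows that $\Delta_{2\ell+1}$ has a directed circle of length at most $2^\ell$, and this length cannot be halved $\ell+1$ times.
So one of $\Delta_\ell,\dots,\Delta_{2\ell}$ is a circle.
\end{proof}

The ordinary derived series can descend faster than the rational one, and our argument makes no use of this.

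\begin{question}
Is the logarithmic order of the bound in Proposition~\ref{prop:log} best possible for the ordinary derived series?
\end{question}

\end{document}
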